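\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
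\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Corr}{Cor}
\newcommand{\Data}{\textup{\textbf{(Data)}}}
\newcommand{\Exp}{\textup{\textbf{(Exp)}}}
\newcommand{\AC}{\textup{\textbf{(AC)}}}
\newcommand{\Cut}[1]{\textup{\textbf{(Cut$_{#1}$)}}}

\title[Quantum ergodicity and mixing with many short cycles]{Quantum ergodicity and strong mixing for expanding quantum graphs with many short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anantharaman, Ingremeau, Sabri and Winn proved quantum ergodicity for expanding quantum graphs converging to a random tree whose Green function obeys moment bounds. We extend their theorem to limits that are not trees. We ask that the limit have purely absolutely continuous spectrum in the energy window, and that it fall into bounded pieces once we remove the vertices that separate it into two or more unbounded parts. If the vertices with three or more such parts already achieve this, as they do for trees, we also prove strong mixing: the limiting time correlations of local observables tend to zero, without averaging in time.
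\end{abstract}

\maketitle

\section{Introduction}

Quantum graphs have served as models of quantum chaos since the work of Kottos and Smilansky \cite{KS}. The eigenfunctions of a fixed graph generically fail to equidistribute at high energy \cite{CdV}, so quantum ergodicity is studied along sequences of growing graphs. In a fixed energy window, it was proved for discrete regular graphs by Anantharaman and Le Masson \cite{ALM}, for discrete Schr\"odinger operators by Anantharaman and Sabri \cite{AS}, and for equilateral quantum graphs by Ingremeau, Sabri and Winn \cite{ISW}.

Our starting point is the theorem of Anantharaman, Ingremeau, Sabri and Winn \cite{AISW}. It concerns expanders with few short cycles, whose Benjamini--Schramm limit is therefore a random quantum tree. Under moment bounds on the Weyl--Titchmarsh functions of this tree, it says that most eigenfunctions $\psi_j$ in the window are spread according to the local density of states.

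The assumption on cycles cannot simply be dropped. McKenzie \cite{McK} found expanders whose limit has absolutely continuous spectrum and which are not quantum ergodic. Positive results for limits other than trees have been obtained for discrete graphs with a group symmetry. McKenzie and Sabri \cite{McKS} treat $\Z^d$-periodic graphs. Bordenave, Letrouit and Sabri \cite{BLS} treat Schreier graphs, including those of free products; to reach all local observables they assume strong convergence, rapid decay and resolvent estimates. They also prove a small-scale form of weak mixing, a notion going back to Zelditch \cite{Zel}.

We improve the theorem of \cite{AISW} in two directions.

First, we allow many short cycles, with no symmetry assumption. Theorem~\ref{thm:qe} replaces the tree hypothesis by a condition on cut vertices. It applies, for instance, to a torus with a random perfect matching added, where every vertex lies on a $4$-cycle and the limit contains copies of $\Z^d$. The theorem becomes false if cut vertices are replaced by cuts of size two (\S\ref{sec:two}).

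Second, we strengthen the conclusion. Theorem~\ref{thm:mix} states that, for a local observable $a_N$, the large $N$ limits of
\[
\frac1N\sum_{j\ne l}\ee^{\ii t(\lambda_j-\lambda_l)}\,|\langle\psi_j,a_N\psi_l\rangle|^2
\]
tend to zero as $t\to\infty$. Weak mixing gives this only in Ces\`aro mean. The theorem covers every sequence considered in \cite{AISW}.

Both theorems need only absolute continuity of the limiting spectrum and expansion of large sets. We allow vertices of degree one or two, non-symmetric potentials, complex eigenfunctions, and Dirichlet eigenvalues in the window.

The proof is a quantum version of Hopf's argument. Its steps are as follows.
\begin{enumerate}[(1)]
\item In Section~\ref{sec:proj} we attach to each unbounded part $A$ cut off by a vertex the projections $P_A^\pm$ of Davies and Simon \cite{DS}. They select the states that lie in $A$ in the far future or in the far past. For disjoint $A$ and $B$, the product $P_A^+P_B^-$ has rank one at fixed energy.
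\item In Section~\ref{sec:hopf} we show that weak limits of an evolved observable as $t\to\pm\infty$ commute with the $P_A^\pm$.
\item In Section~\ref{sec:comm} we show that the two families of projections act irreducibly at almost every energy. With three unbounded parts at a vertex, they also determine a non-periodic meromorphic function of the energy. Irreducibility was deduced from two boundary realizations by Hebisch, Kuhn and Steger \cite{HKS} for representations of free groups. Proposition~\ref{prp:scalar} is an analogue of Pytlik's theorem on radial functions \cite{Pyt}.
\item In Section~\ref{sec:end} we return to the finite graphs. For mixing we take weak limits in both time directions, as Babillot \cite{Bab} and Coud\`ene \cite{Cou} do for classical flows.
\end{enumerate}
The appendices contain the consequences of local convergence and of expansion.

\section{Main results}

\subsection{Quantum graphs}
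A quantum graph $\cQ=(V,E,L,W,\alpha)$ is a connected simple graph with edge lengths $L$, real potentials $W$ on the edges and real coupling constants $\alpha$ at the vertices. We write $\cG$ for the metric graph, $d(v)$ for the degree and $d(x,y)$ for the combinatorial distance. An oriented edge $b$ has origin $o_b$ and terminus $t_b$. The self-adjoint operator $H=-\dd^2/\dd x^2+W$ acts in $L^2(\cG)$ on continuous functions, $H^2$ on the edges, with
\[
\sum_{o_b=v}\psi_b'(0)=\alpha_v\psi(v),\qquad v\in V.
\]
Scalar products are linear in the second variable. All quantum graphs satisfy the following bounds, with fixed constants.

\medskip\noindent\Data{} We have $1\le d(v)\le D$, $|\alpha_v|\le\mathrm M$ and $0<\mathrm m\le L_b\le\mathrm M$. The supremum norm and the Lipschitz constant of each $W_b$ are at most $\mathrm M$.
\medskip

Let $\one_v$ be multiplication by the indicator of the half-edges at $v$, so that $\sum_v\one_v=\mathrm{Id}$. Fix an integer $r_0$. An \emph{observable} is an operator $a$ on $L^2(\cG)$ such that $\|a\|\le1$ and $\one_xa\one_y=0$ when $d(x,y)>r_0$. Up to a constant factor, this includes the bounded functions and the integral operators of \cite{AISW}.

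\subsection{Statement of the results}
Let $\cQ_N$ be quantum graphs with $N$ vertices, converging in the Benjamini--Schramm sense \cite{BSQG} to a random rooted quantum graph with law $\PP$. We root $\cQ_N$ at a uniform vertex. Rooting at a uniform point, as in \cite{AISW,BSQG}, gives the same convergent sequences and the same almost sure properties. Our first two assumptions are the following.

\medskip\noindent\Exp{} For each $\varepsilon>0$ there is $c>0$ such that, for large $N$, every vertex set $S$ with $\varepsilon N\le|S|\le(1-\varepsilon)N$ has at least $cN$ boundary edges.

\medskip\noindent\AC{} $\PP$-almost surely, $H$ has purely absolutely continuous spectrum in the open interval $I_1$.
\medskip

For $p=2,3$, let $V_p$ be the set of vertices $v$ such that $\cG\setminus\{v\}$ has at least $p$ unbounded components. The geometric assumption is:

\medskip\noindent\Cut{p} $\PP$-almost surely, every component of $\cG\setminus V_p$ is bounded.
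\medskip

Clearly \Cut3 implies \Cut2. No uniform bound on the components is required, and the limit may contain infinite $2$-connected subgraphs.

Let $(\psi_j)$ be any orthonormal eigenbasis of $H_{\cQ_N}$, with eigenvalues $\lambda_j$. For $\Im\gamma>0$ put $g_N^\gamma=(H_{\cQ_N}-\gamma)^{-1}$ and
\begin{equation}\label{e:mean}
\langle a\rangle_\gamma=\frac{\Tr(a\Im g_N^\gamma)}{\Tr(\Im g_N^\gamma)}.
\end{equation}
If $a$ is a function, this is its mean with respect to the weight $\Im g_N^\gamma(x,x)$.

\begin{thm}\label{thm:qe}
Assume \Data, \Exp, \AC{} and \Cut2, and let $I\subset I_1$ be a compact interval. For every sequence of observables $a_N$,
\begin{equation}\label{e:qe}
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\frac1N\sum_{\substack{\lambda_j,\lambda_l\in I\\|\lambda_j-\lambda_l|\le\eta}}\Big|\langle\psi_j,a_N\psi_l\rangle-\delta_{jl}\langle a_N\rangle_{\lambda_j+\ii\eta}\Big|^2=0.
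\end{equation}
\end{thm}

The terms $j=l$ give quantum ergodicity. To state mixing, set
\[
\Corr_N(t)=\frac1N\sum_{\substack{\lambda_j,\lambda_l\in I\\j\ne l}}\ee^{\ii t(\lambda_j-\lambda_l)}\,|\langle\psi_j,a_N\psi_l\rangle|^2.
\]
The number of eigenvalues in $I$ is $O(N)$, so these functions are uniformly bounded and uniformly Lipschitz. Every subsequence thus has a locally uniformly convergent subsequence.

\begin{thm}\label{thm:mix}
Assume in addition \Cut3. Then every limit point $\Corr$ of $(\Corr_N)$ satisfies $\Corr(t)\to0$ as $|t|\to\infty$.
\end{thm}

\begin{rem}
The proofs give no rate, and we do not claim that the decay in Theorem~\ref{thm:mix} is uniform over the limit points. We do not know whether \Cut2 suffices for mixing, nor whether singular continuous spectrum can be allowed.
\end{rem}

\subsection{Examples}

\subsubsection{Graphs with few short cycles}
If the limit is a tree, \Exp{} implies \Cut3 (Lemma~\ref{lem:geo}). Both theorems therefore hold for tree limits under \Data, \Exp{} and \AC{} alone.

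This contains \cite[Theorems 2.1 and 2.3]{AISW}. The spectral gap assumed there implies \Exp. The hypotheses (Green) and (Non-Dirichlet) of that paper imply \AC, and show that $I$ contains at least $cN$ eigenvalues \cite[\S2.3 and Appendix C]{AISW}. The mean used there is \eqref{e:mean} with the Green function of the universal cover in place of $g_N^\gamma$. For fixed $\eta$ and a tree limit, the two means differ by $o(1)$ uniformly on $I$, by the last assertion of Lemma~\ref{lem:cont}. The Cauchy--Schwarz inequality then gives the statements of \cite{AISW}.

\subsubsection{Small-world graphs}
In the spirit of \cite{BC}, add $q\ge1$ independent uniform perfect matchings to the torus $(\Z/n\Z)^d$, with $d\ge2$ and $n$ even, and discard repeated edges. Take $L=1$, $W=0$ and $\alpha=0$. Almost surely the limit is the Cayley graph of the free product of $\Z^d$ with $q$ copies of $\Z/2\Z$. Removing any vertex leaves $q+1$ unbounded components. So \Cut2 holds, and \Cut3 holds if $q\ge2$.

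Assumption \Exp{} holds almost surely, by the usual union bound. Since the torus is connected, a vertex set is determined up to complement by its boundary edges. Hence at most $\ee^{\delta(c)N}$ sets have fewer than $cN$ boundary edges in the torus, with $\delta(c)\to0$ as $c\to0$. If $\varepsilon N\le|S|\le N/2$, reveal the partners of vertices of $S$ in the first matching one at a time. Each of the first $\lfloor\varepsilon N/4\rfloor$ partners lies outside $S$ with conditional probability at least $1/4$. For small $c$, the probability that fewer than $cN$ do so is at most $\ee^{-c'\varepsilon N}$, with $c'>0$ absolute.

The spectral measure of the limiting adjacency operator is the free convolution of the atomless spectral measure of $\Z^d$ with a measure that is not a point mass. Such a convolution is absolutely continuous \cite{Bel}. On an interval between consecutive points of $(\pi\Z)^2$, the operator $\cos\sqrt H$ is unitarily equivalent to the corresponding spectral part of the normalized adjacency operator \cite{Pan}. So \AC{} holds on each such interval. On these intervals Theorem~\ref{thm:qe} applies with no further hypothesis, and so does Theorem~\ref{thm:mix} if $q\ge2$.

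\subsubsection{Cuts of size two}\label{sec:two}
The following variant of the example in \cite{McK} shows that single vertices cannot be replaced by pairs. Take the Cartesian product of a single edge with $3$-regular expanders having few short cycles, again with $L=1$, $W=0$, $\alpha=0$. In the limit, every vertex belongs to a pair whose removal leaves three unbounded components. Assumption \Exp{} holds.

Let $a_N$ exchange the two layers. On even and odd functions, the limiting adjacency operator is that of the $3$-regular tree shifted by $1$ and $-1$. So \AC{} holds on any interval where $|4\cos\sqrt\lambda|<2\sqrt2-1$, and both parities have a positive continuous density of states there. The limit of $\langle a_N\rangle_\gamma$ therefore stays away from $\pm1$ on $I$. But in a basis of even and odd eigenfunctions $\langle\psi_j,a_N\psi_j\rangle=\pm1$, so \eqref{e:qe} fails.

\section{Preliminary constructions and notation}

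\subsection{The Green function}
Let $G^z(x,y)$ be the kernel of $(H-z)^{-1}$. It is symmetric and $G^{\bar z}=\overline{G^z}$. Write $G_y^z=G^z(\cdot,y)\in L^2(\cG)$. On an oriented edge, let $C_z,S_z$ solve $-u''+Wu=zu$ with Cauchy data $(1,0)$ and $(0,1)$ at the origin. Define a matrix on $V$ by
\[
M_z(v,v)=\alpha_v+\sum_{o_b=v}\frac{C_z(L_b)}{S_z(L_b)},\qquad M_z(o_b,t_b)=-\frac1{S_z(L_b)},
\]
its other entries being zero. The entries are meromorphic on $\C$ and real on $\R$. The vertex conditions and the resolvent identity give, for vertices $v,x,y$,
\begin{equation}\label{e:green}
\sum_{x}M_z(v,x)G^z(x,y)=\delta_{vy},\qquad \Im z\,\langle G_x^z,G_y^z\rangle=\Im G^z(x,y).
\end{equation}
As $\kappa\to\infty$, uniformly under \Data,
\begin{equation}\label{e:large}
M_{-\kappa^2}(v,v)=d(v)\kappa+O(1),\qquad0<-M_{-\kappa^2}(o_b,t_b)=O(\kappa\ee^{-\kappa\mathrm m}).
\end{equation}
Fix $\kappa$ so large that $H\ge1-\kappa^2$ and that $M_{-\kappa^2}$ can be inverted by a uniformly convergent Neumann series about its diagonal. Put $R=(H+\kappa^2)^{-1}$.

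The terms of this series are nonnegative and the graph is connected, so $G^{-\kappa^2}(x,y)>0$ for all vertices $x,y$. By polarization, $z\mapsto G^z(x,y)$ is a difference of Herglotz functions. It is thus a nonzero function of bounded type in the upper half-plane. By the boundary uniqueness theorem for such functions,
\begin{equation}\label{e:nonzero}
G^\pm(x,y):=G^{\lambda\pm\ii0}(x,y)\ \text{ is finite and nonzero for a.e. }\lambda.
\end{equation}

Let $A$ be a component of $\cG\setminus\{v\}$, and let $z\notin\R$ or $z=-\kappa^2$. An $L^2$ solution of $Hu=zu$ on $A$ is determined by its value at $v$, because $z$ is not an eigenvalue of the operator on $A$ with a Dirichlet condition at $v$. This has two consequences. First, $\one_AR(1-\one_A)$ has rank at most one, so $[\one_A,R]$ has finite rank. Second, for every vertex $x\notin A$,
\begin{equation}\label{e:factor}
G_x^z=\zeta_v^z(x)\,G_v^z\ \text{ on }A,\qquad\text{where}\quad\zeta_v^z(x)=\frac{G^z(x,v)}{G^z(v,v)}.
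\end{equation}
We write $\zeta_v^\pm$ for the boundary values at $\lambda\pm\ii0$.

\subsection{The limiting observable}
Let $\Omega$ be the space of isomorphism classes of triples $(\cQ,a,o)$, where $a$ is an observable and $o$ is a vertex. After rescaling the edges to unit length, we give $\Omega$ the topology of local convergence, using the weak operator topology for the blocks $\one_xa\one_y$. It is compact and metrizable.

Let $\fX$ be the compact set of limit points of the laws of $(\cQ_N,a_N,o)$, with $o$ uniform. Each law in $\fX$ projects to $\PP$. It is also unimodular, meaning that it satisfies the mass transport principle
\[
\E\sum_xm(o,x)=\E\sum_xm(x,o)
\]
for every measurable, isomorphism-invariant $m\ge0$; see \cite{AL}.

An object is \emph{equivariant} if it is attached to $(\cQ,a)$ measurably, compatibly with isomorphisms, and without reference to the root. Fix a unimodular law. For an equivariant, uniformly bounded operator $T$ on $L^2(\cG)$, put
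\[
\|T\|_2^2=\E\,\|T\one_o\|_\HS^2,
\]
as in \cite[\S5]{AL}. Mass transport gives $\|T^*\|_2=\|T\|_2$ and
\begin{equation}\label{e:trace}
\|T'TT''\|_2\le\|T'\|\,\|T\|_2\,\|T''\|,\qquad\E\sum_{d(o,x)\le r}\|T\one_x\|_\HS^2\le C_r\|T\|_2^2,
\end{equation}
for equivariant $T',T''$. Let $\fH$ be the Hilbert space obtained by completing $\{T:\|T\|_2<\infty\}$. Left and right multiplication by $E_J=\one_J(H)$ define two commuting spectral measures on $\fH$. So a bounded Borel function $u(\lambda,\mu)$ acts on $\fH$; we write $u\cdot T$. In particular
\[
T(t):=\ee^{\ii tH}T\ee^{-\ii tH}=\ee^{\ii t(\lambda-\mu)}\cdot T.
\]

We have $\|R\one_v\|_\HS\le C$ (Appendix~\ref{app:cont}). We can therefore define measures by setting, for bounded Borel sets $J,J'$,
\[
\nu(J)=\|E_J\|_2^2,\qquad\nu^a(J)=\langle E_J,aE_J\rangle_2,\qquad\sigma(J\times J')=\|E_JaE_{J'}\|_2^2.
\]
Both marginals of $\sigma$, and also $|\nu^a|$, are bounded by $\nu$. For the uniformly rooted finite graph these measures are
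\begin{gather*}
\nu_N=\frac1N\sum_j\delta_{\lambda_j},\qquad\nu_N^a=\frac1N\sum_j\langle\psi_j,a_N\psi_j\rangle\delta_{\lambda_j},\\
\sigma_N=\frac1N\sum_{j,l}|\langle\psi_j,a_N\psi_l\rangle|^2\delta_{(\lambda_j,\lambda_l)}.
\end{gather*}
Let $\wp_\eta(s)=\pi^{-1}\eta/(s^2+\eta^2)$. Then $\langle a_N\rangle_{\lambda+\ii\eta}=(\wp_\eta*\nu_N^a)(\lambda)/(\wp_\eta*\nu_N)(\lambda)$. The next lemma is proved in Appendix~\ref{app:cont}.

\begin{lem}\label{lem:cont}
Along a weakly convergent sequence of unimodular laws on $\Omega$, the measures $\nu,\nu^a,\sigma$ converge vaguely to those of the limit. For fixed $\eta$, the functions $\wp_\eta*\nu$ and $\wp_\eta*\nu^a$ converge locally uniformly.

Moreover, for $d(x,y)\le r_0$, the block $\one_x\Im(H-\gamma)^{-1}\one_y$ is determined by the ball of radius $r$ about $x$, up to an error whose trace norm tends to zero as $r\to\infty$. This is uniform in the graph and locally uniform in $\gamma$.
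\end{lem}

\subsection{Branches}
For $v\in V_2$, an unbounded component of $\cG\setminus\{v\}$ is a \emph{branch} with \emph{base} $v$. Distinct branches with the same base are disjoint. Branches with different bases are disjoint exactly when neither contains the base of the other. The following facts are proved in Appendix~\ref{app:geo}.

\begin{lem}\label{lem:geo}
Assume \Exp{} and fix a law in $\fX$.
\begin{enumerate}[\rm(a)]
\item The law is ergodic: events that do not depend on the root have probability $0$ or $1$. The graph is almost surely infinite.
\item If the graph is almost surely a tree, then \Cut3 holds.
\item Almost surely, every branch contains two disjoint branches.
\item Let $\mathcal O$ be an equivariant family of branches such that any branch containing a member is a member. Almost surely, $\mathcal O$ is empty or contains all branches.
\end{enumerate}
\end{lem}

Until the end of Section~\ref{sec:comm} we fix a law in $\fX$ and assume the hypotheses of Theorem~\ref{thm:qe}. Since the graph is infinite, $V_2$ is not empty.

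\section{Asymptotic projections}\label{sec:proj}

Let $\Pi=\one_I(H)$ and $\cH_I=\Ran\Pi$. Operators on $\cH_I$ are extended by zero. The operators $\Pi\one_x$ are Hilbert--Schmidt with a uniform bound. By \AC, for almost every graph $\ee^{-\ii tH}\Pi\to0$ weakly, and there is a spectral representation
\[
\cH_I=\int_I^\oplus\cH_\lambda\,\dd\lambda.
\]
A bounded operator $T$ on $\cH_I$ that commutes with $H$ acts fibrewise. We keep the letter $T$ for its action on $\cH_\lambda$.

Let $\delta_x^I\in\cH_I$ represent evaluation at the vertex $x$, and let $\phi_x\in\cH_\lambda$ be its component at energy $\lambda$. Then $\Pi G_x^z=(H-z)^{-1}\delta_x^I$. By Fatou's theorem on Poisson integrals, for a.e.\ $\lambda\in I$,
\begin{equation}\label{e:fatou}
\langle\phi_x,T\phi_y\rangle=\lim_{\eta\downarrow0}\frac\eta\pi\langle G_x^{\lambda\pm\ii\eta},TG_y^{\lambda\pm\ii\eta}\rangle.
\end{equation}
For $\lambda$ interior to $I$, the vector $(1-\Pi)G_x^{\lambda\pm\ii\eta}$ stays bounded as $\eta\downarrow0$. So \eqref{e:green} gives the first of the identities
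\begin{equation}\label{e:gram}
\langle\phi_x,\phi_y\rangle=\frac1\pi\Im G^+(x,y),\qquad\sum_xM_\lambda(v,x)\phi_x=0.
\end{equation}
For the second, discard the countably many poles of $M_\lambda$ and take imaginary parts in the first equation of \eqref{e:green}. This shows that the sum is orthogonal to every $\phi_y$.

\begin{lem}\label{lem:cyclic}
For a.e.\ $\lambda$, the vectors $\phi_v$, $v\in V_2$, are total in $\cH_\lambda$.
\end{lem}
\begin{proof}
Let $\mathcal T$ be the orthogonal complement in $\cH_I$ of the cyclic subspace generated by the $\delta_v^I$, $v\in V_2$. It is invariant under $H$, and its elements vanish on $V_2$. So on $\mathcal T$ the operator $H$ agrees with the operator $H'$ that has Dirichlet conditions on $V_2$.

By \Cut2, $H'$ has an orthonormal eigenbasis. If $H'u=su$, then $u\perp(H-s)\mathcal T$. The latter space is dense in $\mathcal T$, since $H$ has no eigenvector in $\cH_I$. Hence $\mathcal T=0$.
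\end{proof}

\begin{lem}\label{lem:exist}
For each branch $A$, the strong limits $P_A^\pm=\lim_{t\to\pm\infty}\ee^{\ii tH}\one_A\ee^{-\ii tH}\Pi$ exist. They are orthogonal projections in $\cH_I$ commuting with $H$. For each sign, their sum over the branches with a given base is $\Pi$.
\end{lem}
\begin{proof}
Pearson's theorem \cite[Theorem XI.7]{RS} says that, if $X$ is bounded and $HX-XH$ is trace class, then $\ee^{\ii tH}X\ee^{-\ii tH}$ converges strongly on the absolutely continuous subspace. It applies to $X=R\one_AR$, since $HX-XH=[\one_A,R]$. Now $X-\one_AR^2$ has finite rank and $R^2$ maps $\cH_I$ onto itself, so the limits exist.

They commute with $\ee^{\ii sH}$, hence preserve $\cH_I$, and there they are strong limits of projections. A bounded component $A'$ of $\cG\setminus\{v\}$ contributes zero to the sum, because $\one_{A'}\Pi$ is compact.
\end{proof}

For a branch $A$ with base $v$, define
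\[
p_A^\pm=\frac{P_A^\pm\phi_v}{G^\pm(v,v)}\in\cH_\lambda.
\]
Call $A$ \emph{open} at energy $\lambda$ if $\zeta_v^+(y)\notin\R$ for some vertex $y\in A$. We write $|p\rangle\langle q|$ for the operator $u\mapsto\langle q,u\rangle p$.

\begin{prp}\label{prp:rankone}
For a.e.\ $\lambda\in I$, each of $p_A^+$ and $p_A^-$ is nonzero exactly when $A$ is open. If $A,B$ are disjoint branches with bases $v,w$, then
\begin{equation}\label{e:rankone}
P_A^+P_B^-=2\pi\ii\,G^+(v,w)\,|p_A^+\rangle\langle p_B^-|\quad\text{on }\cH_\lambda.
\end{equation}
\end{prp}
\begin{proof}
Set $f_{v,y}^\pm=\phi_y-\zeta_v^\pm(y)\phi_v$. For adjacent $v,y$, these correspond to the non-backtracking eigenfunctions of \cite{AS,AISW}.

\textbf{Step 1: $P_A^\pm f_{v,y}^\pm=0$ for $y\notin A$.} Let $z=\lambda\pm\ii\eta$. By Plancherel's theorem and Lemma~\ref{lem:exist},
\[
\frac\eta\pi\int_\R\|(\one_A-P_A^\pm)\Pi G_x^z\|^2\,\dd\lambda=2\eta\int_0^\infty\ee^{-2\eta t}\|(\one_A-P_A^\pm)\ee^{\mp\ii tH}\delta_x^I\|^2\,\dd t\longrightarrow0.
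\]
Along some sequence $\eta\downarrow0$ we thus have $\eta\|(\one_A-P_A^\pm)G_x^z\|^2\to0$ for $x=v,y$ and a.e.\ $\lambda\in I$. The function $G_y^z-\zeta_v^z(y)G_v^z$ vanishes on $A$ by \eqref{e:factor}. Hence \eqref{e:fatou} gives
\[
\|P_A^\pm f_{v,y}^\pm\|^2=\lim\frac\eta\pi\big\|P_A^\pm\big(G_y^z-\zeta_v^z(y)G_v^z\big)\big\|^2=0.
\]
Equivalently,
\begin{equation}\label{e:outside}
P_A^\pm\phi_y=G^\pm(y,v)\,p_A^\pm\qquad(y\notin A).
\end{equation}

\textbf{Step 2: the range of $P_A^\pm$.} By \eqref{e:green} and \eqref{e:gram},
\[
\sum_yM_\lambda(v,y)f_{v,y}^\pm=-\phi_v/G^\pm(v,v).
\]
So the $f_{v,y}^\pm$, $y\in V$, span every $\phi_x$ and are total in $\cH_\lambda$. If $y\in A$, Step 1 applied to the other branches at $v$ shows that $P_A^\pm f_{v,y}^\pm=f_{v,y}^\pm$. The vectors $f_{v,y}^\pm$ with $y\in A$ are therefore total in $\Ran P_A^\pm$. For such $y$, using $\Im(\zeta g)=\zeta\Im g+\bar g\Im\zeta=\bar\zeta\Im g+g\Im\zeta$, we find
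\begin{equation}\label{e:pf}
\langle p_A^\pm,f_{v,y}^\pm\rangle=\frac{\Im G^+(y,v)-\zeta_v^\pm(y)\Im G^+(v,v)}{\pi\,G^\mp(v,v)}=\frac1\pi\Im\zeta_v^+(y).
\end{equation}
Since $p_A^\pm\in\Ran P_A^\pm$, this proves the first assertion.

\textbf{Step 3: the product.} Let $y\in B$. Then $y,w\notin A$ and $v\notin B$. By \eqref{e:factor}, $G^+(y,v)=\zeta_w^+(y)G^+(w,v)$. So \eqref{e:outside} and \eqref{e:pf} give
\[
P_A^+f_{w,y}^-=\big(\zeta_w^+(y)-\zeta_w^-(y)\big)G^+(v,w)\,p_A^+=2\pi\ii\,G^+(v,w)\langle p_B^-,f_{w,y}^-\rangle\,p_A^+.
\]
The vectors $f_{w,y}^-$ are total in $\Ran P_B^-$, and \eqref{e:rankone} follows.
\end{proof}

Let $\Sigma=\{\lambda\in I:\cH_\lambda\ne0\}$. Say that the symbols $(A,+)$ and $(B,-)$ are \emph{linked} if the branches $A$ and $B$ are disjoint.

\begin{cor}\label{cor:open}
Almost surely the following hold. For a.e.\ $\lambda\in\Sigma$, all the vectors $p_A^\pm$ are nonzero, and they are total in $\cH_\lambda$. Any two symbols are joined by a finite chain of links.
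\end{cor}
\begin{proof}
For $v\in V_2$ we have $\phi_v=G^+(v,v)\sum_Ap_A^+$, summed over the branches at $v$. So Lemma~\ref{lem:cyclic} gives totality. In particular, some branch is open for a.e.\ $\lambda\in\Sigma$.

By Fubini's theorem, for a.e.\ fixed $\lambda$ the values \eqref{e:nonzero} are almost surely all finite and nonzero. For such $\lambda$, the open branches form an equivariant family. Suppose $B\subsetneq A$ have bases $w$ and $v$. Then $w\in A$, and $\zeta_w^+(y)=\zeta_v^+(y)/\zeta_v^+(w)$ for $y\in B$. So $A$ is open if $B$ is. By Lemma~\ref{lem:geo}(d) and Fubini's theorem again, all branches are open for a.e.\ $\lambda\in\Sigma$.

Given a branch $A$, Lemma~\ref{lem:geo}(c) provides disjoint branches $B_1,B_2$ inside another branch with the same base. This gives the chain $(A,+)$, $(B_1,-)$, $(B_2,+)$, $(A,-)$. Hence all symbols with a common base are joined. Finally, for distinct $v,w\in V_2$, a branch at $v$ avoiding $w$ is disjoint from a branch at $w$ avoiding $v$.
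\end{proof}

\section{Long-time limits of observables}\label{sec:hopf}

Let $\cK\subset\fH$ be the set of equivariant operators with $T=\Pi T\Pi$ and $\|T\|\le1$. It is closed in $\fH$: along a subsequence of a Cauchy sequence $(T_n)$, all the $T_n\one_x$ converge almost surely, so that $T_n$ converges strongly. Being convex, $\cK$ is also weakly closed.

Let $\cK^\pm$ be the set of $T\in\cK$ that almost surely commute with $P_A^\pm$ for all branches $A$. These sets are invariant under $T\mapsto T(t)$.

\begin{prp}\label{prp:hopf}
The sets $\cK^\pm$ are weakly closed. If $T\in\cK$, every weak limit point of $T(t)$ as $t\to\pm\infty$ lies in $\cK^\pm$.
\end{prp}
\begin{proof}
For operators $X_A$ attached equivariantly to the branches, put
\[
|X_A|_r^2=\E\sum_{A,x,y}\|\one_yX_A\one_x\|_\HS^2,
\]
where $x$, $y$ and the base of $A$ range over the ball of radius $r$ about $o$. We have
\[
\|\one_y[P_A^\pm,T]\one_x\|_\HS\le\|T\one_x\|_\HS+\|T^*\one_y\|_\HS.
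\]
By \eqref{e:trace}, the seminorms $T\mapsto|[P_A^\pm,T]|_r$ are continuous on $\fH$, hence weakly lower semicontinuous. Their common zero set in $\cK$ is $\cK^\pm$. It remains to show that $|[P_A^\pm,T(t)]|_r\to0$ as $t\to\pm\infty$.

Put $P_A(t)=\Pi\ee^{\ii tH}\one_A\ee^{-\ii tH}\Pi$. Since $\Pi\one_x$ is Hilbert--Schmidt, $\|(P_A(t)-P_A^\pm)\one_x\|_\HS\to0$, boundedly. So it suffices to treat
\[
[P_A(t),T(t)]=\Pi\ee^{\ii tH}[\one_A,T]\ee^{-\ii tH}\Pi.
\]
Let $T_n=\sum_{d(x,y)\le n}\one_xT\one_y$. This is a bounded equivariant operator, and $\|T-T_n\|_2\to0$. Writing $Y=T-T_n$, we have
\[
\|\one_y\Pi\ee^{\ii tH}[\one_A,Y]\ee^{-\ii tH}\Pi\one_x\|_\HS\le\|Y\ee^{-\ii tH}\Pi\one_x\|_\HS+\|Y^*\ee^{-\ii tH}\Pi\one_y\|_\HS.
\]
By \eqref{e:trace}, the contribution of $Y$ is at most $C_r\|T-T_n\|_2$, \emph{uniformly in $t$}.

On the other hand, $[\one_A,T_n]\one_x=0$ unless $x$ is within distance $n$ of the base of $A$. So $[\one_A,T_n]\Pi$ is compact, and $\|[\one_A,T_n]\ee^{-\ii tH}\Pi\one_x\|_\HS\to0$. By dominated convergence, the contribution of $T_n$ tends to zero as $t\to\pm\infty$. We conclude by letting $n\to\infty$.
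\end{proof}

\section{Operators commuting with the asymptotic projections}\label{sec:comm}

\subsection{Conserved operators}

\begin{prp}\label{prp:scalar}
If $K\in\cK$ and $K(t)=K$ for all $t$, then $K=k(H)\Pi$ for a deterministic bounded function $k$.
\end{prp}
\begin{proof}
We may assume $K=K^*$. Almost surely $K$ commutes with $H$, so it acts fibrewise. By Proposition~\ref{prp:hopf}, $K\in\cK^+\cap\cK^-$. For a.e.\ $\lambda\in\Sigma$ and disjoint $A,B$, it therefore commutes with the nonzero rank one operator \eqref{e:rankone}. This makes $p_A^+$ and $p_B^-$ eigenvectors of $K$ with the same eigenvalue. By Corollary~\ref{cor:open}, $K$ is a scalar $k(\lambda)$ on $\cH_\lambda$.

Put $k=0$ outside $\Sigma$. By \eqref{e:fatou}, both $\Sigma$ and
\[
k=\langle\phi_v,K\phi_v\rangle/\|\phi_v\|^2\qquad(v\in V_2,\ \lambda\in\Sigma)
\]
have versions that are jointly measurable in $(\cQ,a)$ and $\lambda$, and do not depend on the root. By ergodicity, $k(\lambda)$ is almost surely constant for a.e.\ $\lambda$. Fubini's theorem and \AC{} finish the proof.
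\end{proof}

\subsection{Separating the energies}
An element of $\cK^+\cap\cK^-$ may a priori couple different energies. Under \Cut3 we can say which ones.

\begin{prp}\label{prp:energy}
Assume \Cut3. There is a deterministic meromorphic function $F\not\equiv0$ on $\C$, real on $\R$ and with $F(\lambda)\to0$ as $\lambda\to-\infty$, such that every $K\in\cK^+\cap\cK^-$ commutes with $\Theta(H)$, where $\Theta=(F-\ii)/(F+\ii)$.
\end{prp}
\begin{proof}
Fix a typical graph, and let $\cB$ be the von Neumann algebra on $\cH_I$ generated by the $P_A^\pm$. It suffices to find $F$ with $\Theta(H)\Pi\in\cB$ almost surely.

The Borel sets $J\subset\Sigma$ with $\one_J(H)\in\cB$ form a $\sigma$-algebra $\mathcal Z$, which contains the Borel null sets. A bounded function $g$ is $\mathcal Z$-measurable on $\Sigma$ exactly when $g(H)\Pi\in\cB$.

\textbf{Step 1: a criterion.} Let $e_A^\pm=p_A^\pm/\|p_A^\pm\|$, and let $Q_A^\pm$ be the fibrewise projection onto $e_A^\pm$. For disjoint $A,B$ with bases $v,w$, \eqref{e:rankone} reads
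\begin{equation}\label{e:t}
P_A^+P_B^-=t_{AB}|e_A^+\rangle\langle e_B^-|,\qquad t_{AB}=2\pi\ii\,\|p_A^+\|\,G^+(v,w)\,\|p_B^-\|\ne0.
\end{equation}
So the $Q_A^\pm$ are range projections of elements of $\cB$, and belong to $\cB$. Following chains of links, we see from Corollary~\ref{cor:open} that $\cB\Ran Q_A^+$ is total in $\cH_I$.

We claim that a bounded $g$ is $\mathcal Z$-measurable as soon as $g(H)Q_A^+\in\cB$ for one branch $A$. Indeed, $g(H)$ commutes with $\cB$. For $X$ in the commutant $\cB'$ and $Y\in\cB$ we get
\[
[X,g(H)]\,YQ_A^+=Y\,[X,g(H)Q_A^+]=0.
\]
Hence $g(H)\Pi\in\cB''=\cB$.

\textbf{Step 2: cross-ratios.} Let $x_1,x_2,y_1,y_2\in V_3$, not necessarily distinct. There are branches $A_i$ at $x_i$ and $B_j$ at $y_j$ with $A_i\cap B_j=\emptyset$ for all $i,j$. To see this, first choose $A_i$ containing neither $y_1$ nor $y_2$. Each $i$ then forbids at most one choice of $B_j$, namely the branch containing $x_i$, or $A_i$ itself if $x_i=y_j$. At least three choices are available each time.

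Write $t_{ij}=t_{A_iB_j}$. By \eqref{e:t},
\begin{gather*}
P_{A_i}^+P_{B_j}^-P_{A_i}^+=|t_{ij}|^2Q_{A_i}^+,\\
P_{A_1}^+P_{B_1}^-P_{A_2}^+P_{B_2}^-P_{A_1}^+=t_{11}\overline{t_{21}}\,t_{22}\overline{t_{12}}\;Q_{A_1}^+.
\end{gather*}
By Step 1 these coefficients are $\mathcal Z$-measurable. Dividing the last one by $|t_{21}t_{12}|^2$, we find that
\begin{equation}\label{e:cross}
\frac{t_{11}t_{22}}{t_{21}t_{12}}=\frac{G^+(x_1,y_1)G^+(x_2,y_2)}{G^+(x_2,y_1)G^+(x_1,y_2)}
\end{equation}
is $\mathcal Z$-measurable.

\textbf{Step 3: a meromorphic invariant.} In the first equation of \eqref{e:green}, eliminate the vertices outside $V_3$. By \Cut3 this only requires inverting finite submatrices of $M_z$, whose determinants are not identically zero by \eqref{e:large}. We obtain a Schur complement $\widetilde M_z$ on $V_3$ such that
\[
\sum_{x\in V_3}\widetilde M_z(v,x)G^z(x,y)=\delta_{vy}\qquad(v,y\in V_3).
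\]
Its rows have finite support, and its entries are meromorphic on $\C$ and real on $\R$.

Let $v\ne w$ in $V_3$ lie on the boundary of the same component of $\cG\setminus V_3$. Such pairs exist because the graph is infinite and connected. Put
\[
F_{vw}(z)=\frac{\widetilde M_z(v,w)\widetilde M_z(w,v)}{\widetilde M_z(v,v)\widetilde M_z(w,w)}.
\]
As $z\to-\infty$, expand the inverted submatrices in Neumann series and use \eqref{e:large}. The diagonal entries of $\widetilde M_z$ tend to $+\infty$. The two off-diagonal entries are sums of nonpositive terms, not all zero, and they tend to zero. So $F_{vw}\not\equiv0$ and $F_{vw}\to0$ at $-\infty$.

Let $U\subset V_3$ be a finite set containing the supports of rows $v$ and $w$, and let $G_U^z=(G^z(x,y))_{x,y\in U}$. Its determinant is of bounded type, and it is nonzero near $-\infty$ by \eqref{e:large}. So $G_U^+$ is invertible for a.e.\ $\lambda$. Rows $v$ and $w$ of $X=(G_U^+)^{-1}$ are those of $\widetilde M_\lambda$, whence
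\[
F_{vw}(\lambda)=\frac{X_{vw}X_{wv}}{X_{vv}X_{ww}}.
\]
This ratio does not change if $G_U^+$ is multiplied on either side by an invertible diagonal matrix. We may therefore replace $G_U^+$ by the matrix with entries
\[
\frac{G^+(v,v)G^+(x,y)}{G^+(x,v)G^+(v,y)},
\]
which have the form \eqref{e:cross}. Thus $F_{vw}$ is $\mathcal Z$-measurable. With $\Theta_{vw}=(F_{vw}-\ii)/(F_{vw}+\ii)\in C(I)$, we get $\Theta_{vw}(H)\Pi\in\cB$.

\textbf{Step 4: a deterministic choice.} The closure of the set of all $\Theta_{vw}$ in the separable space $C(I)$ does not depend on the root. By ergodicity it almost surely equals a fixed closed set. Choose one graph for which this equality and \Cut3 hold, and let $F$ be one of its functions $F_{vw}$. For almost every graph, $\Theta$ is then a uniform limit on $I$ of functions $\Theta_{v'w'}$ of that graph. So $\Theta(H)\Pi\in\cB$.
\end{proof}

\section{End of the proof}\label{sec:end}

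The measure $\nu$ is the same for all laws in $\fX$. By \AC{} it is absolutely continuous on $I_1$. In particular, when the limit law is in $\fX$, the measures of Lemma~\ref{lem:cont} converge weakly after restriction to $I$ or $I^2$. For a law in $\fX$, put
\[
k=\frac{\dd\nu^a}{\dd\nu},\qquad k_\eta=\frac{\wp_\eta*\nu^a}{\wp_\eta*\nu}.
\]
Both are bounded by $1$ in modulus. Write $\Delta_\eta=\{(\lambda,\mu)\in I^2:|\lambda-\mu|\le\eta\}$, and let $\|\cdot\|_\nu$ be the norm of $L^2(I,\nu)$.

The restriction of $\sigma$ to $I^2$ is the joint spectral measure of $a_I=\Pi a\Pi\in\cK$. The time averages of $a_I(t)$ converge in $\fH$ to $K=\one_{\Delta_0}\cdot a_I$, so $K\in\cK$. By Proposition~\ref{prp:scalar}, $K$ is a deterministic function of $H$. That function is $k$, since $\langle E_J,K\rangle_2=\langle E_J,a_I\rangle_2=\nu^a(J)$ for $J\subset I$. Hence
\begin{equation}\label{e:diag}
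\sigma(\Delta_0)=\|k\|_\nu^2\quad\text{for every law in }\fX.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
The normalized sum in \eqref{e:qe} equals
\[
\sigma_N(\Delta_\eta)-2\Re\int_I\overline{\langle a_N\rangle_{\lambda+\ii\eta}}\,\dd\nu_N^a+\int_I|\langle a_N\rangle_{\lambda+\ii\eta}|^2\,\dd\nu_N.
\]
By Lemma~\ref{lem:cont}, its upper limit in $N$ is at most the supremum over $\fX$ of
\begin{equation}\label{e:var}
\big(\sigma(\Delta_\eta)-\|k\|_\nu^2\big)+\|k-k_\eta\|_\nu^2.
\end{equation}
Take $\eta_n\downarrow0$ and any sequence of laws in $\fX$, with associated $\sigma^{(n)}$ and $k^{(n)}$. We must show that \eqref{e:var} tends to zero along this sequence. By compactness we may assume that the laws converge to a law in $\fX$, with associated $\sigma$ and $k$.

By Lemma~\ref{lem:cont}, $k^{(n)}\to k$ weakly in $L^2(I,\nu)$. Using \eqref{e:diag}, we obtain
\[
\limsup_n\sigma^{(n)}(\Delta_{\eta_n})\le\sigma(\Delta_0)=\|k\|_\nu^2\le\liminf_n\|k^{(n)}\|_\nu^2.
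\]
Also $\|k^{(n)}\|_\nu^2\le\sigma^{(n)}(\Delta_{\eta_n})$ by \eqref{e:diag}. So the first term of \eqref{e:var} tends to zero, and $k^{(n)}\to k$ strongly. For the second term, write
\[
k_{\eta_n}^{(n)}=k_{\eta_n}+\frac{\wp_{\eta_n}*\big((k^{(n)}-k)\nu\big)}{\wp_{\eta_n}*\nu}.
\]
By Fatou's theorem, $\nu$-a.e.\ on $I$ we have $k_{\eta_n}\to k$ and the denominator has a positive limit. In the numerator, the contribution of $I$ tends to zero in $L^1(\dd\lambda)$. That of $\R\setminus I$ is at most $2\wp_{\eta_n}*(\one_{\R\setminus I}\nu)$, which tends to zero in the interior of $I$. Thus $k_{\eta_n}^{(n)}\to k$ in $\nu$-measure on $I$, and hence in $L^2(I,\nu)$ by boundedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Pass to a further subsequence along which the laws of $(\cQ_N,a_N,o)$ converge. By Theorem~\ref{thm:qe}, the terms of $\Corr_N$ with $|\lambda_j-\lambda_l|\le\eta$ become negligible as $\eta\downarrow0$. Therefore
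\[
\Corr(t)=\int_{I^2\setminus\Delta_0}\ee^{\ii t(\lambda-\mu)}\,\dd\sigma.
\]
Since $\Corr(-t)=\overline{\Corr(t)}$, it is enough to let $t\to+\infty$. With $F$ and $\Theta$ from Proposition~\ref{prp:energy}, let $Z=\{(\lambda,\mu)\in I^2:\Theta(\lambda)=\Theta(\mu)\}$. We split the integral in two.

\textbf{The part outside $Z$.} Let $t_n\to+\infty$. After extraction, $\ee^{\ii t_n(\lambda-\mu)}$ converges weak-$*$ in $L^\infty(I^2,\sigma)$ to some $\omega$. Then $a_I(t_n)\to T:=\omega\cdot a_I$ weakly, so $T\in\cK^+$ by Proposition~\ref{prp:hopf}.

Next, $T(-t_n)\to|\omega|^2\cdot a_I$ weakly. This limit lies in $\cK^-$ by the same proposition. It also lies in $\cK^+$, which is invariant and weakly closed. By Proposition~\ref{prp:energy} it commutes with $\Theta(H)$, that is,
\[
\big(\Theta(\lambda)-\Theta(\mu)\big)|\omega(\lambda,\mu)|^2=0\qquad\sigma\text{-a.e.\ on }I^2.
\]
So $\omega=0$ outside $Z$. As the sequence $(t_n)$ was arbitrary, the integral over $I^2\setminus Z$ tends to zero.

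\textbf{The part on $Z\setminus\Delta_0$.} Remove from $I$ its endpoints and the finitely many poles and critical points of the nonconstant function $F$. This does not affect $\sigma|_{I^2}$, whose marginals are absolutely continuous. We are left with finitely many intervals $J_i$, on each of which $F$ is an analytic diffeomorphism onto its image.

The set $Z\cap(J_i\times J_i)$ lies on the diagonal. For $i\ne j$, the set $Z\cap(J_i\times J_j)$ is empty or is the graph of an analytic function $\theta$ on an interval, with $F\circ\theta=F$. If $\lambda-\theta(\lambda)$ were constant, $F$ would have a nonzero real period. This is impossible, because $F\not\equiv0$ and $F\to0$ at $-\infty$.

A nonconstant analytic function maps absolutely continuous measures to absolutely continuous measures. So the image of $\sigma|_{Z\setminus\Delta_0}$ under $(\lambda,\mu)\mapsto\lambda-\mu$ is absolutely continuous. The Riemann--Lebesgue lemma ends the proof.
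\end{proof}

\appendix

\section{Consequences of Benjamini--Schramm convergence}\label{app:cont}

We prove Lemma~\ref{lem:cont}. The convergence of $\nu_N$ is due to \cite{BSQG}.

Let $R_{\mathrm D}$ be the resolvent at $-\kappa^2$ with Dirichlet conditions at all vertices. Let $\Phi:\ell^2(V)\to L^2(\cG)$ extend vertex values to solutions of $-u''+Wu=-\kappa^2u$ on the edges. Krein's formula reads
\[
R=R_{\mathrm D}+\Phi M_{-\kappa^2}^{-1}\Phi^*.
\]
Since $\Phi^*\one_v$ has rank at most $D+1$, we get $\|R\one_v\|_\HS\le C$. Truncating the Neumann series gives operators $R_n$ of finite range with
\[
\|R-R_n\|+\sup_v\|(R-R_n)\one_v\|_\HS\longrightarrow0,
\]
uniformly under \Data. Each block of $R_n$ depends only on the data in a bounded ball, and does so continuously in Hilbert--Schmidt norm.

Let $h,h'$ be continuous on $[1-\kappa^2,+\infty]$, and put $\rho(\lambda)=(\lambda+\kappa^2)^{-1}$. Then
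\begin{gather*}
\int h\rho^2\,\dd\nu^a=\E\Tr\big(\one_oR\,a\,h(H)R\one_o\big),\\
\int|(h\rho)(\lambda)(h'\rho)(\mu)|^2\,\dd\sigma=\E\,\|Rh(H)\,a\,h'(H)R\one_o\|_\HS^2,
\end{gather*}
and $\nu$ is the case $a=\mathrm{Id}$ of the first formula. By the Weierstrass theorem we may replace $R$ by $R_n$, and $h(H),h'(H)$ by polynomials in $R_n$, with a uniformly small error.

The resulting expressions involve finitely many blocks, and each block of $a$ stands between two blocks of $R_n$. The map $(X,a,Y)\mapsto XaY$ is continuous into the trace class, when $X,Y$ carry the Hilbert--Schmidt norm and $a$ ranges over the unit ball with the weak operator topology. So both integrands are continuous functions on $\Omega$.

This proves the convergence statements, because compactly supported continuous functions and the kernels $\wp_\eta(\cdot-\lambda)$ have the form $h\rho^2$. In the latter case $h$ depends continuously on $(\lambda,\eta)$ in the supremum norm. The same approximation, applied to $\one_xRh(H)R\one_y$, proves the last assertion.

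\section{Consequences of expansion}\label{app:geo}

We prove Lemma~\ref{lem:geo}. The mass transport arguments are of the kind used in \cite{BLPS,AL}. We begin with two facts.

\medskip\noindent\textbf{Fact 1.} \emph{Almost surely, a nonempty equivariant vertex set $S$ has infinitely many points in each infinite vertex set $U$ with finite boundary.}

Let every vertex share a unit mass equally among its nearest points of $S$. By mass transport, every vertex receives a finite mass. A vertex of $U$ sends its mass to $U\cap S$, or to points of $S$ nearest to a boundary vertex of $U$. If $U\cap S$ were finite, a finite set would receive infinite mass.

\medskip\noindent\textbf{Fact 2.} \emph{For small $s>0$, deleting each vertex independently with probability $s$ leaves an infinite component with positive probability.}

Suppose not. By local convergence and Markov's inequality, there is $n$ with the following property for large $N$. One can delete at most $3sN$ vertices of $\cQ_N$ so that at least $N/3$ vertices lie in components of size at most $n$. Some union of these components has size between $N/4$ and $N/4+n$, and it has at most $3sDN$ boundary edges. This contradicts \Exp{} for small $s$.

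\medskip\noindent\textbf{Proof of (a).} Let $\mathcal E$ be a root-independent event of probability in $(0,1)$. Choose a continuous $u:\Omega\to[0,1]$ with $\E|u-\one_{\mathcal E}|<\delta$, and write $u(x)$ for its value when the root is $x$. Then $\E\sum_{x\sim o}|u(x)-u(o)|<2D\delta$. The same bound holds on the finite graphs, far along the approximating subsequence.

By the coarea formula, some level set $\{u>s\}$ with $s\in[1/3,2/3]$ has $O(\delta N)$ boundary edges. Its density is within $O(\delta)$ of the probability of $\mathcal E$. This contradicts \Exp{} for small $\delta$. Ergodicity and Fact 2 then show that the graph is infinite.

\medskip\noindent\textbf{Proof of (b).} In a tree with at most two ends, only finitely many rays start at each vertex, which Fact 2 excludes. So $V_3\ne\emptyset$. A component of $\cG\setminus V_3$ has at most two boundary points, since the median of three would be a point of $V_3$ inside the component. By Fact 1 the component is bounded.

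\medskip\noindent\textbf{Proof of (c).} By ergodicity we may assume $V_2\ne\emptyset$, and the number of ends is almost surely constant. Suppose it is two. Every point of $V_2$ then separates the two ends. By Fact 1, the two branches at a given base each contain infinitely many such points. A ray must visit all but finitely many of the points of $V_2$ in one of these two branches. This contradicts Fact 2.

So there are at least three ends, and for some $r$ there is a ball of radius $r$ whose complement has three or more infinite components. By Fact 1, every branch $A$ contains such a ball. Since $\cG\setminus A$ is connected, two of these components lie in $A$. Each contains a point of $V_2$ by Fact 1, and hence contains a branch at that point which avoids the ball. These two branches are disjoint.

\medskip\noindent\textbf{Proof of (d).} By ergodicity we may assume that the set $S$ of bases of members of $\mathcal O$ is nonempty. Suppose some vertex is the base of two members. By Fact 1, every branch $A$ contains such a vertex. One of its two members avoids the base of $A$, so it lies in $A$, and $A\in\mathcal O$.

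It remains to exclude the case where each $w\in S$ is the base of exactly one member $B_w$. For $u,w\in S$, write $u\prec w$ if $u\notin B_w\cup\{w\}$. In that case the branch at $u$ containing $w$ contains $B_w$, so it is $B_u$. It follows that $\prec$ is a strict partial order. Its intervals are finite, since a point strictly between $u$ and $w$ separates them.

The points above a given $u$ are totally ordered. Indeed, let $u\prec w$, and suppose $w'\ne w$ is incomparable with $w$. The connected set $\cG\setminus B_w$ avoids $w'$, and contains both $u$ and the point $w\in B_{w'}$. So $u\in B_{w'}$ and $u\not\prec w'$.

Hence each point has at most one immediate successor. By Fact 1, applied to a branch at $w$ other than $B_w$, each $w$ has at least one immediate predecessor. By mass transport it has exactly one. The points below $w$ are therefore totally ordered.

However, by (c) there are disjoint branches $A_1,A_2$ inside a branch at $w$ other than $B_w$. By Fact 1 there are points $w_i\in S\cap A_i$, and $w_i\prec w$. The connected set $\cG\setminus A_i$ contains $w$ and avoids $w_i$, so it lies in $B_{w_i}$. Thus $w_2\in B_{w_1}$ and $w_1\in B_{w_2}$. The two points are incomparable, a contradiction.

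\end{document}
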